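\documentclass[10pt]{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\at}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\fat}{\mathop{\mathrm{FAut}}\nolimits}

\title{A short proof of Lavrenyuk's theorem\\ on minimal generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lavrenyuk's theorem that a permutational
wreath product with the L-condition has a minimal generating set. Of
the finite permutation group involved, the proof asks only that it be
transitive of degree at least three. As an application we recover the
existence of minimal generating sets in the full and the finite-state
automorphism groups of a regular rooted tree.
\end{abstract}

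\section{Introduction}

A generating set of a group is \emph{minimal} if none of its proper
subsets generates the group. The theorem treated in this note grew out
of the following question.

\begin{problem}
\label{prob}
For a regular rooted tree $T$, are there minimal generating sets in
the automorphism group $\at T$ and in its subgroup $\fat T$ of
finite-state automorphisms?
\end{problem}

B.~Cs\'ak\'any and F.~G\'ecseg \cite{CG} raised it in 1965 in the
language of automata, along with its analogue for semigroups.
S.~Aleshin \cite{Aleshin} and P.~D\"om\"osi \cite{Domosi} showed that
the semigroups have no minimal generating sets. For the groups,
Y.~Lavrenyuk \cite{Lav} obtained a positive answer in 2012 from a
general theorem on wreath products. (See also \cite{Lav2}. We have not
consulted that journal article, and our comparisons refer to
\cite{Lav}, which contains the only proof we have seen.) In a related
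direction, M.~Hrbek and P.~R\r{u}\v{z}i\v{c}ka \cite{HR} determined
which abelian groups have minimal generating sets.

We give a simpler proof of Lavrenyuk's theorem, under a weaker
hypothesis on the permutation group (Theorem~\ref{main}). From
\cite{Lav} we take the basic idea: lift a minimal generating set from
a quotient, so that minimality is automatic, and store the kernel in
spare coordinates of the lifts. As there, the kernel is recovered by
taking commutators and powers.

The difference is in the choice of lifts. In \cite{Lav} one spare
coordinate is used. Auxiliary tuples with entries $g,g^{-1}$ must then
be built and moved into prescribed positions, by a case analysis
resting on a special property {\bf PS} of the permutation group. They
are combined with factorizations of arbitrary elements, once for
commutators and again for powers. We fill \emph{all} the spare
coordinates, in all possible ways. Then all coordinates but one of an
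element of the generated subgroup can be prescribed freely, and no
auxiliary tuples, factorizations or property {\bf PS} are needed. One
commutator and one power finish the proof. The commutator step is a
standard device for subdirect products, familiar from Ribet's lemma
\cite{Ribet} and from the work of M.~Bridson and C.~Miller \cite{BM}.
We write it out, so the proof depends on none of the cited papers.

\section{Main theorem}

We begin with the definitions of \cite{Lav}. For a permutation group
$(A,X)$ and a group $H$, the \emph{permutational wreath product} is
$(A,X)\wr H=A\ltimes H^X$, with $A$ permuting the coordinates. We write
$e$ for the identity, $H'$ for the commutator subgroup and, when $k$ is
an integer, $H^k$ for the subgroup generated by all $k$-th powers.

The group $G=(A,X)\wr H$ satisfies the \emph{L-condition} if the
following hold for some normal subgroup $H_0$ of $H$ and some integer
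$k>1$.
\begin{enumerate}
\item[(L1)]
$(A,X)$ has property {\bf PS}: it is finite and transitive, and there
are disjoint sets $X_1,X_2\subseteq X$ with $|X_1|\ge2$, $|X_2|\ge3$
such that each $X_i$ is an orbit of a subgroup fixing $X\setminus X_i$
pointwise; when $|X_1|=2$, some image $a(X_1)$, $a\in A$, has exactly
one point in $X_2$.
\item[(L2)]
$H/H_0$ has an infinite minimal generating set.
\item[(L3)]
$|H_0|\le|H/H_0|$.
\item[(L4)]
$H_0\le H'$, or else $H'\lneq H_0\le H^kH'$.
\item[(L5)]
In the second case of (L4), some minimal generating set of $H/H_0$ has
$|H/H_0|$ members that can be represented by elements of order $k$ in
$H$.
\end{enumerate}

Clearly (L1) implies
\begin{enumerate}
\item[(L1$'$)]
$X$ is finite, $|X|\ge3$, and $A$ is transitive on $X$.
\end{enumerate}

The first assertion below is \cite[Theorem 2.1]{Lav}.

\begin{theorem}
\label{main}
If $G=(A,X)\wr H$ satisfies the L-condition, then $G$ has a minimal
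generating set. This remains true when {\rm(L1)} is weakened to
{\rm(L1$'$)}.
\end{theorem}

\subsection*{Proof of Theorem \ref{main}}

Let $X=\{0,1,\ldots,n\}$ with $n\ge2$, and put $Y=X\setminus\{0\}$,
$K=H^X$ and $K_0=H_0^X$.

Choose a set $F\subseteq H$ of representatives for a minimal generating
set of $H/H_0$, and a subset $C\subseteq F$, so that
\begin{equation}
\label{data}
|C|=|H/H_0|,\qquad c^k=e\ \text{ for all } c\in C,\qquad H_0\le H^kH'.
\end{equation}
In the second case of (L4) this is possible by (L5). In the first case
we replace $k$ by $0$, take $F$ from (L2) and put $C=F$; an infinite
generating set has the same cardinality as the group it generates.

By (L2) and (L3) the set $C$ is infinite and $|C|\ge|H_0|$, so
$|C|\ge|H_0^Y|$. Fix any map $\phi\colon F\to H_0^Y$ with
$\phi(C)=H_0^Y$, and a minimal generating set $S_A$ of the finite group
$A$. Define
$$
q_f=(f,\phi(f))\in H\times H^Y=K,\qquad
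S=S_A\cup\{q_f\mid f\in F\}.
$$

\begin{lemma}
\label{minimal}
No proper subset of $S$ generates $G$.
\end{lemma}
\begin{proof}
If an element of $S_A$ is removed, the remaining elements do not
generate $G/K\cong A$. If $q_f$ is removed, they lie in $A\ltimes P^X$,
where $P=\langle F\setminus\{f\}\rangle H_0\ne H$.
\end{proof}

As $A\le\langle S\rangle$, it remains to show that
$N=\langle S\rangle\cap K$ is all of $K$. The subgroup $N$ is
normalized by $A$. The images of the $q_f$ generate the $0$-th factor
of $K/K_0=(H/H_0)^X$, so transitivity gives
\begin{equation}
\label{supplement}
NK_0=K.
\end{equation}

\begin{lemma}
\label{commutator}
$K'\le N$.
\end{lemma}
\begin{proof}
Let $\pi\colon K\to H^Y$ delete the $0$-th coordinate. Then
$\pi(N)\supseteq\phi(C)=\pi(K_0)$, and so $\pi(N)=\pi(NK_0)=H^Y$. Thus
all coordinates of an element of $N$ except the $0$-th can be
prescribed arbitrarily. By transitivity the same holds with any other
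coordinate as the exception. Hence for all $g,h\in H$ the group $N$
contains elements
$$
(g,*,e,e,\ldots,e)\qquad\text{and}\qquad(h,e,*,e,\ldots,e),
$$
where the stars are unspecified entries. Their commutator is
$([g,h],e,\ldots,e)$. These commutators and their $A$-conjugates
generate $K'$.
\end{proof}

\begin{lemma}
\label{all}
$N=K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{commutator}, $N$ is normal in $K$ and $K/N$ is abelian.
By \eqref{supplement}, $K/N$ is generated by the images of the elements
$(e,u,e,\ldots,e)$, $u\in H_0$, and of their $A$-conjugates. For each
$u\in H_0$ there is $c\in C$ with $q_c=(c,u,e,\ldots,e)$, and then
$$
(e,u,e,\ldots,e)^k=q_c^k\in N.
$$
So all $k$-th powers in $K/N$ are trivial. Now \eqref{data} gives
$K_0\le K^kK'\le N$, and $N=NK_0=K$.
\end{proof}

By Lemmas~\ref{minimal} and~\ref{all}, $S$ is a minimal generating set
of $G$. This proves Theorem~\ref{main}.

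\section{Applications and examples}

For completeness we derive the answer to Problem~\ref{prob}. The
argument is that of \cite[Section 3]{Lav}, except that property
{\bf PS} no longer has to be verified.

\begin{prop}
\label{involutions}
Let $(A,X)$ be a finite transitive group of degree at least three.
Suppose that an infinite group $H$ has a subgroup $M$ of exponent $2$
with $|M|=|H|$ and $M\cap H^2=\{e\}$. Then $(A,X)\wr H$ has a minimal
generating set.
\end{prop}
\begin{proof}
Take $k=2$ and $H_0=H^2$. Since $H'\le H^2$, condition (L4) holds. The
group $M$ embeds in $H/H_0$, which is a vector space over
$\mathbb{F}_2$. A basis of the image of $M$ consists of $|H|$ cosets,
each containing an involution. Extend it to a basis of $H/H_0$. This
is a minimal generating set of $H/H_0$, so (L2), (L3) and (L5) hold as
well, and Theorem~\ref{main} applies.
\end{proof}

\subsection*{Automorphism groups of rooted trees}

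Let $d\ge2$. The vertices of the regular rooted tree $T$ are the finite
words over $\{0,\ldots,d-1\}$, each word being joined to its extensions
by one letter on the right. The words of length $j$ form the $j$-th
\emph{level}. The \emph{state} of $g\in\at T$ at a vertex $v$ is the
automorphism $g|_v$ defined by $g(vw)=g(v)\,g|_v(w)$. The automorphisms
with finitely many distinct states form the group $\fat T$. Each of
them is described by a finite automaton, so $\fat T$ is countable.

\begin{theorem}[Lavrenyuk \cite{Lav}]
Both $\at T$ and $\fat T$ have minimal generating sets.
\end{theorem}
\begin{proof}
Let $H$ be either group, let $X$ be the second level, and let $A$ be
the group that $\at T$ induces on $X$. It is transitive of degree
$d^2\ge4$. An automorphism is specified by an element of $A$ and by
arbitrary states at the vertices of $X$, and it is finite-state exactly
when these states are. Hence $H\cong(A,X)\wr H$.

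For $J\subseteq\{0,1,2,\ldots\}$ let $m_J\in\at T$ interchange $0^j10w$
and $0^j11w$ for all $j\in J$ and all words $w$, and fix the other
vertices. Since $m_Im_J=m_{I\triangle J}$, those $m_J$ that lie in $H$
form a subgroup $M$ of exponent $2$. For $H=\at T$, both $M$ and $H$
have the cardinality of the continuum. For $H=\fat T$, both are
countably infinite, because $m_J$ is finite-state when $J$ is finite.

If $J$ has least element $j$, then $m_J$ acts on level $j+2$ as a single
transposition. A product of squares acts on every level as an even
permutation. Therefore $M\cap H^2=\{e\}$, and
Proposition~\ref{involutions} completes the proof.
\end{proof}

\end{document}
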